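\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathrsfs}
\usepackage[margin=1.15in]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\nA}{\mathbb{A}}
\newcommand{\nP}{\mathbb{P}}
\newcommand{\sO}{\mathscr{O}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\fb}{\mathfrak{b}}
\newcommand{\fd}{\mathfrak{d}}
\newcommand{\fm}{\mathfrak{m}}
\DeclareMathOperator{\adj}{adj}
\DeclareMathOperator{\codim}{codim}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Fitt}{Fitt}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\lct}{lct}
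\DeclareMathOperator{\mld}{mld}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Spec}{Spec}

\begin{document}

\title{A criterion for Mather-Jacobian singularities of generic links}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a necessary and sufficient condition on a variety $X$, in any characteristic, for its generic link to be MJ-canonical (resp. MJ-log canonical). It is much weaker than Niu's hypothesis that $X$ itself has these singularities. In codimension two, for Gorenstein varieties and for almost complete intersections, it says that one explicit pair is klt (resp. log canonical). We also treat residual intersections and disprove Niu's conjecture on the intersection of $X$ with its link.
\end{abstract}

\maketitle

\section{Introduction}

\noindent Let $X$ be a subvariety of codimension $c$ in a nonsingular affine variety $A$, with ideal $I$. A complete intersection of codimension $c$ through $X$ leaves a residual scheme, called a link of $X$. If its equations are combinations of generators of $I$ with indeterminate coefficients, the result is the generic link $Y$ of Huneke and Ulrich \cite{HU}. It lies in $B=A\times M$, where $M$ is the affine space of the coefficients. A basic problem is to read the singularities of $Y$ from $X$. For $c=1$ the link is nonsingular, so we assume $c\geq 2$.

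In characteristic zero, Chardin and Ulrich \cite{CU} proved that $Y$ has rational singularities when $X$ is a local complete intersection with rational singularities. Niu computed the Grauert-Riemenschneider sheaf of $Y$ and showed that $\lct(B,Y)\geq\lct(A,X)$ \cite{Niu14}. He then proved that if $X$ is Mather-Jacobian (MJ) canonical or MJ-log canonical, so is $Y$ \cite[Theorem 1.1]{Niu18}. Ishii and Niu \cite{IN} added an inequality of minimal log discrepancies at a fixed point, and Kim, Miller and Niu \cite{KMN} computed $\lct(B,Y)$ for generic determinantal varieties. For $F$-singularities of links, see \cite{MPRTZ}, \cite{PT}, \cite{Pan}.

The hypothesis of Niu's theorem is far from necessary, and our aim is to replace it by the exact one. The canonical module $\omega$ of $X$ pairs naturally with $\wedge^c(I/I^2)$. For a jet $\gamma$ in the jet scheme $X_{m-1}$, let $\kappa(\gamma)$ be the codimension of the set of $c$-tuples in $\gamma^*(I/I^2)$ that pair to zero with all of $\omega$ (Definition \ref{def:kappa}). The following results hold in every characteristic.

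\begin{theorem}\label{thm:A}
The generic link $Y$ is MJ-canonical (resp. MJ-log canonical) if and only if, for all $m\geq 1$ and $j\geq 0$,
$$\dim\{\gamma\in X_{m-1}\mid \kappa(\gamma)=j\}<m\dim X+j\qquad(\text{resp. }\leq).$$
\end{theorem}

For comparison, $X$ is MJ-log canonical exactly when $\dim X_{m-1}\leq m\dim X$ for all $m$. So $\kappa$ measures the improvement made by linkage. We estimate it by the minors of the pairing, which give ideals $\fd_j\supseteq I^j$ on $A$. The restriction of $\fd_1$ to $X$ is the lci-defect ideal of \cite{dFD}.

\begin{theorem}\label{thm:B}
Each of the following conditions implies the next.
\begin{itemize}
\item[(a)] The pair $(A,I^{c-2}\fd_2)$ is klt (resp. log canonical).
\item[(b)] $Y$ is MJ-canonical (resp. MJ-log canonical).
\item[(c)] The pair $(A,\fd_c)$ is klt (resp. log canonical).
\end{itemize}
Moreover, {\rm (a)} and {\rm (b)} are equivalent if $c=2$, or if
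\begin{itemize}
\item[$(*)$] at every point of $X$, either $\omega$ is generated by two elements or $I$ is generated by $c+1$ elements.
\end{itemize}
\end{theorem}

Niu's hypothesis implies (a); see Remark \ref{rmk:niu}. The main special cases are as follows.

\begin{corollary}\label{cor:C}
In each case below, $Y$ is MJ-canonical (resp. MJ-log canonical) if and only if the given pair is klt (resp. log canonical).
\begin{itemize}
\item[(1)] $X$ is a local complete intersection: $(A,I^{c-1})$.
\item[(2)] $X$ is Gorenstein: $(A,I^{c-1}\fd_1)$.
\item[(3)] $X$ is Cohen-Macaulay of codimension two: $(A,I\cdot\Fitt_3 I)$.
\item[(4)] $X$ is MJ-log canonical: $(A,\fd_1^c)$.
\end{itemize}
In case {\rm (1)}, one also has $\lct(B,Y)=\min\{c,\ \lct(A,X)+1\}$.
\end{corollary}

For example, let $X\subset\nA^N$ be cut out by $c$ general forms of degree $\delta\geq2$. Then $X$ is MJ-canonical only for $N>c\delta$, whereas $Y$ is MJ-canonical precisely for $N>(c-1)\delta$. The last formula of the corollary answers the question on complete intersections in \cite[Remark and Question 4.5(b)]{KMN}.

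Theorem \ref{thm:B} comes from a two-sided bound for minimal log discrepancies.

\begin{theorem}\label{thm:D}
For every nonempty closed subset $W\subseteq X$,
$$\mld(W;A,I^{c-2}\fd_2)\leq \mld(W\times M;B,I_Y^c)\leq \mld(W;A,\fd_c).$$
The first inequality is an equality if $c=2$ or if $(*)$ holds.
\end{theorem}

These statements are proved in Section 3. In Section 4 we show that, for log canonicity, neither implication of Theorem \ref{thm:B} can be reversed in codimension three. Thus neither pair can replace the criterion of Theorem \ref{thm:A} in general, and we know no explicit pair that does. We then extend the sufficient condition, and the equivalence in Corollary \ref{cor:C}(1), to residual intersections. Finally we give an MJ-canonical variety for which neither the intersection with its generic link nor a general residual intersection is MJ-log canonical. This disproves \cite[Conjecture 4.4]{Niu18}.

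\section{Mather-Jacobian singularities and jet schemes}

\noindent The ground field $k$ is algebraically closed of any characteristic, and $\sO=k[[\tau]]$. Our references for this section are \cite{EM} and \cite{IR}.

\begin{definition}
Let $Y$ be reduced of pure dimension $n$, and let $E$ be a prime divisor on a normal birational model $\pi:Y'\to Y$. Let $\widehat k_E$ be the order along $E$ of $\pi^*\wedge^n\Omega_Y\to\wedge^n\Omega_{Y'}$, and let $j_E$ be the order of the Jacobian ideal of $Y$. The {\em MJ-log discrepancy} of $E$ is $\widehat k_E-j_E+1$. If it is at least $1$ (resp. $0$) for all exceptional $E$, then $Y$ is {\em MJ-canonical} (resp. {\em MJ-log canonical}). Its infimum over the divisors with center in a closed set $W$ is $\mld_{\rm MJ}(W;Y)$.

For a nonzero ideal $\fa$ on a nonsingular variety $B$, the log discrepancy of $(B,\fa)$ at $E$ is $\widehat k_E+1-\ord_E\fa$, and $\mld(W;B,\fa)$ is defined in the same way. The pair is {\em klt} (resp. {\em log canonical}) if all log discrepancies are positive (resp. nonnegative).
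\end{definition}

\begin{theorem}[Inversion of Adjunction, \cite{Ish}, \cite{dFD}, \cite{IR}]\label{thm:ioa}
Let $Y$ be reduced of pure codimension $c$ in a nonsingular variety $B$, and let $W\subset Y$ be closed and nowhere dense. Then $\mld_{\rm MJ}(W;Y)=\mld(W;B,I_Y^c)$.
\end{theorem}

\begin{corollary}\label{cor:test}
Let $D\subset B$ be a closed set such that $Y\setminus D$ is nonsingular and dense in $Y$. Then $Y$ is MJ-canonical (resp. MJ-log canonical) if and only if $\mld(D;B,I_Y^c)>0$ (resp. $\geq0$).
\end{corollary}

\begin{proof}
All log discrepancies involved are integers. They are positive for divisors over $Y$ whose center meets the nonsingular locus, and for divisors over $B$ whose center is not in $Y$. Now apply Theorem \ref{thm:ioa} to $Y\cap D$.
\end{proof}

Let $B$ be nonsingular of dimension at least two. A {\em cylinder} in its arc space $B_\infty$ is the preimage of a constructible subset of a jet scheme of $B$; its codimension is that of this subset. Let $\Cont^{\geq m}_W(\fa)$ be the cylinder of arcs $\gamma$ with $\gamma(0)\in W$ and $\ord_\gamma\fa\geq m$. We omit $W$ when $W=B$. For a proper closed set $W$ and $r\geq1$ one has
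\begin{equation}\label{eq:mld}
\mld(W;B,\fa^r)=\inf_{m\geq0}\{\codim\Cont_W^{\geq m}(\fa)-rm\},
\end{equation}
\begin{equation}\label{eq:lct}
\lct(\fa)=\inf_{m\geq1}\frac1m\codim\Cont^{\geq m}(\fa).
\end{equation}
These formulas are due to \cite{EMY} and \cite{Mus} in characteristic zero, and to \cite{IR} and \cite{Zhu} in general.

No nonempty cylinder lies in the arc space of a proper closed subscheme \cite[Section 5]{EM}. Hence a nonempty cylinder has a subcylinder of the same codimension on which finitely many given nonzero ideals have constant finite orders. Indeed, take an irreducible piece of least codimension and its open subset where these orders are least.

\begin{definition}
A sequence of forms $g_1,\dots,g_r\in k[x]$ of positive degree is {\em jet-regular} if $\Cont^{\geq m}(g_1,\dots,g_r)$ has codimension $rm$ for every $m$.
\end{definition}

This property is unchanged if one member is modified by an element of the ideal of the others.

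\begin{lemma}\label{lem:reg}
\begin{itemize}
\item[(1)] Let $g_1,\dots,g_r$ be jet-regular, and let $\tilde g_i\in\sO[x]$ be forms reducing to $g_i$ modulo $\tau$. For all $m_i\geq0$, the conditions $\ord\tilde g_i(x(\tau))\geq m_i$ define a cylinder of codimension $\sum m_i$.
\item[(2)] If $g,g',g_2,\dots,g_r$ is jet-regular, so is $gg',g_2,\dots,g_r$.
\item[(3)] If the initial forms of a sequence, for some weights on the variables, are jet-regular, so is the sequence.
\item[(4)] The maximal minors on consecutive columns of a matrix of variables are jet-regular. They remain so together with squarefree monomials in disjoint sets of new variables.
\end{itemize}
\end{lemma}

\begin{proof}
Write $x(\tau)=\sum x^{(l)}\tau^l$ and $g_i(x(\tau))=\sum g_i^{(l)}\tau^l$. Jet-regularity means that the forms $g_i^{(l)}$ with $l<m$ are a regular sequence for each $m$. Every subfamily is then a regular sequence. Recall also that forms whose initial forms are a regular sequence are themselves a regular sequence. For (1), give $x^{(l)}$ the weight $l$; the part of highest weight of $\tilde g_i^{(l)}$ is $g_i^{(l)}$. For (3), give $x^{(l)}$ the weight of $x$.

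Statement (2) follows from (1), since $\ord gg'\geq m$ means that $\ord g\geq i$ and $\ord g'\geq m-i$ for some $0\leq i\leq m$. For (4), give the entry in position $(i,j)$ the weight $ij$. The initial forms of the minors are the products along their main diagonals, and these diagonals are disjoint. Distinct variables are jet-regular, so (2) and (3) apply.
\end{proof}

Squarefree initial terms are used in a similar way for $F$-singularities of links in \cite{PT} and \cite{Pan}. The next proposition accounts for the role of $\fd_2$.

\begin{proposition}\label{prop:pencil}
Any two linearly independent $k$-linear combinations of the maximal minors of a $c\times t$ matrix of variables, $c<t$, are jet-regular.
\end{proposition}

\begin{proof}
Fix $m$. In the Grassmannian of two-dimensional spaces $L$ of such combinations, consider the set where $\codim\Cont^{\geq m}(L)<2m$. This set is closed, because the jet loci in question are cones, and it is stable under $GL_t$. If it is nonempty, Borel's fixed point theorem gives a member $L$ fixed by the triangular group.

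The minors have distinct torus weights, so $L$ is spanned by two minors. Moreover, $L$ is closed under replacing a column of a minor by an earlier column. Hence the two minors are $[1,\dots,c]$ and $[1,\dots,c-1,c+1]$. They are consecutive for the column order $c,1,\dots,c-1,c+1$. This contradicts Lemma \ref{lem:reg}(4).
\end{proof}

\section{Generic links of affine schemes}

\noindent We work somewhat more generally than in the introduction. Let $A=\Spec R$ be a nonsingular variety of dimension $N$. Let $X\subset A$ be an unmixed subscheme of codimension $c\geq2$ that is generically a complete intersection, with ideal $I=(f_1,\dots,f_t)$. Put $\omega=\Ext^c_R(R/I,R)$.

\begin{definition}
Let $U$ be a $c\times t$ matrix of variables, $M=\Spec k[U]$, $S=R[U]$ and $B=\Spec S$. Put $\alpha=U\cdot(f_1,\dots,f_t)^T$. The {\em generic link} $Y$ and the intersection $Z=(X\times M)\cap Y$ are defined by
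$$I_Y=(\alpha):IS,\qquad I_Z=IS+I_Y.$$
\end{definition}

Over $A\setminus X$ the equations $\alpha$ define a vector subbundle of corank $c$. So $(\alpha)$ is a complete intersection, and it agrees with $IS$ at the generic points of $X\times M$. It follows that $Y$ is the closure of this bundle, with its reduced structure. In particular, Corollary \ref{cor:test} applies with $D=X\times M$.

Let $F_\bullet$ be a free resolution of $R/I$. For $g_1,\dots,g_c\in I$, a comparison map from the Koszul complex $K(g)$ to $F_\bullet$ induces $\omega\to R/(g)\to R/I$, independently of choices. To compute this map, fix a comparison map $K(f)\to F_\bullet$. A cocycle $F_c\to R$ representing $w\in\omega$ pulls back to a Koszul cocycle
$$z_w:\wedge^cR^t\longrightarrow R.$$
For a $c\times t$ matrix $u$, write $z_w(u)$ for the value on the wedge product of its rows. This is a linear combination of the maximal minors of $u$. If $g=uf$, then $u$ gives a map $K(g)\to K(f)$, so the image of $w$ in $R/I$ is the class of $z_w(u)$. We obtain a pairing
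\begin{equation}\label{eq:pair}
\omega\times\wedge^c(I/I^2)\longrightarrow R/I.
\end{equation}

\begin{definition}\label{def:kappa}
(1) Let $\gamma\in X_{m-1}$, given by $R/I\to\Lambda=k[\tau]/(\tau^m)$. In the finite-dimensional vector space $(I\otimes_R\Lambda)^c$, consider the cone of tuples whose wedge product pairs to zero with every $w\in\omega$. Its codimension is $\kappa(\gamma)$. Since $\Lambda^t\to I\otimes_R\Lambda$ is a linear surjection, $\kappa(\gamma)$ is also the codimension of
$$\{u\in\Lambda^{c\times t}\mid z_w(u)=0\text{ for all }w\in\omega\}.$$

(2) Write the matrix of \eqref{eq:pair} with respect to generators of the two modules, and lift it to a matrix $\Phi$ over $R$. Let $I_i(\Phi)$ be its ideal of $i\times i$ minors, with $I_0(\Phi)=R$. Define
$$\fd_j=\sum_{i=0}^jI^{j-i}I_i(\Phi).$$
\end{definition}

Expanding determinants shows that $\fd_j$ does not depend on the lift and is unchanged by adding redundant generators. So it may be computed locally with any generators. We usually take the coefficient vectors of the $z_w$ as the columns of $\Phi$, with $w$ running through generators of $\omega$.

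The following description of $I_Y$ is classical \cite{PS}.

\begin{lemma}\label{lem:gens}
The ideal $I_Y$ is generated by $\alpha$ and the polynomials $z_w(U)$, $w\in\omega$.
\end{lemma}

\begin{proof}
The composition $K(\alpha)\to K(f)\otimes S\to F_\bullet\otimes S$ is a map of resolutions lifting $S/(\alpha)\to S/IS$. The induced map $\omega\otimes S\to\Ext^c_S(S/(\alpha),S)=S/(\alpha)$ sends $w$ to $z_w(U)$. On $S/(\alpha)$-modules, $\Ext^c_S(-,S)$ is isomorphic to $\Hom(-,S/(\alpha))$. Hence the image is $((\alpha):IS)/(\alpha)$.
\end{proof}

We compute contact loci in $B_\infty=A_\infty\times M_\infty$ fiber by fiber. For an arc $\gamma$ of $A$ and $1\leq m\leq\ord_\gamma I$, let $\kappa_m(\gamma)$ be the value of $\kappa$ at its truncation in $X_{m-1}$. Put $\kappa_0=0$. By Lemma \ref{lem:gens}, the fiber of $\Cont^{\geq m}(I_Z)$ over $\gamma$ is empty if $\ord_\gamma I<m$, and has codimension $\kappa_m(\gamma)$ otherwise. For $W\subseteq A$ closed, the sets
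$$\Gamma_{m,j}=\{\gamma\in\Cont^{\geq m}_W(I)\mid\kappa_m(\gamma)=j\}$$
are cylinders, since fiber dimension is a constructible function. Therefore
\begin{equation}\label{eq:Z}
\codim\Cont^{\geq m}_{W\times M}(I_Z)=\min_j\{\codim\Gamma_{m,j}+j\}.
\end{equation}

\begin{proposition}\label{prop:YZ}
For every nonempty closed $W\subseteq X$,
$$\mld(W\times M;B,I_Y^c)=\mld(W\times M;B,I_Z^c).$$
Moreover, $\lct(I_Y)=\min\{c,\lct(I_Z)\}$.
\end{proposition}

\begin{proof}
Let $\gamma$ be an arc of $A$ and $p=\ord_\gamma I$. If $p\geq m$, then $\Cont^{\geq m}(I_Y)$ and $\Cont^{\geq m}(I_Z)$ have the same fiber over $\gamma$.

Suppose that $p<m$. Choose a basis $\epsilon_1,\dots,\epsilon_t$ of $\sO^t$ on which the linear form $f(\gamma)$ has the values $\tau^p,0,\dots,0$. The corresponding change of coordinates in $M_\infty$ preserves codimensions. Since $z_w$ vanishes on Koszul boundaries, for $i_1,\dots,i_c\geq2$ we have
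$$\tau^pz_w(\epsilon_{i_1}\wedge\dots\wedge\epsilon_{i_c})=z_w\bigl(\partial(\epsilon_1\wedge\epsilon_{i_1}\wedge\dots\wedge\epsilon_{i_c})\bigr)=0.$$
So only minors containing the first column occur in $z_w(u)$, and $z_w(u)$ is linear in that column.

The condition $\ord\alpha\geq m$ says that $u$ is obtained from a matrix $u'$ over $\sO$ by multiplying its first column by $\tau^{m-p}$. Then $z_w(u)=\tau^{m-p}z_w(u')$, and the remaining conditions are $\ord z_w(u')\geq p$. Thus the fiber of $\Cont^{\geq m}(I_Y)$ has codimension $c(m-p)+\kappa_p(\gamma)$. For any closed $W\subseteq A$ we conclude that
$$\codim\Cont^{\geq m}_{W\times M}(I_Y)\geq\min_{0\leq p\leq m}\{c(m-p)+\codim\Cont^{\geq p}_{W\times M}(I_Z)\}.$$
By \eqref{eq:mld} and \eqref{eq:lct}, this gives ``$\geq$'' in both assertions. The opposite inequalities hold because $I_Y\subseteq I_Z$ and $\codim Y=c$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
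By Corollary \ref{cor:test} and Proposition \ref{prop:YZ}, we must decide when $\mld(X\times M;B,I_Z^c)$ is positive (resp. nonnegative). Use \eqref{eq:mld} and \eqref{eq:Z} with $W=X$. The term $m=0$ equals $c>0$. For $m\geq1$ we have $\dim A_{m-1}=mN$, so the other terms are the integers
$$\codim\Gamma_{m,j}+j-cm=m\dim X+j-\dim\{\gamma\in X_{m-1}\mid\kappa(\gamma)=j\}.$$
The theorem follows.
\end{proof}

We now estimate $\kappa$. Let $\gamma$ be an arc of $A$ and $p=\ord_\gamma I$. Let $\sigma_1\leq\sigma_2\leq\cdots$ be the exponents in the Smith normal form of $\Phi(\gamma)$, continued by $\infty$. With $d_i=\min\{\sigma_i,p\}$, the definition of $\fd_j$ gives
\begin{equation}\label{eq:d}
\ord_\gamma\fd_j=d_1+\dots+d_j.
\end{equation}

\begin{lemma}\label{lem:kappa}
Let $m$ be an integer with $0\leq m\leq p$, and put $m_i=\max\{m-d_i,0\}$. Then
$$m_1+m_2\leq\kappa_m(\gamma)\leq\sum_i m_i.$$
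Under $(*)$, the first inequality is an equality.
\end{lemma}

\begin{proof}
We may localize at $\gamma(0)$ and choose any generators; we take $t>c$. By the Smith normal form, there is a basis $\zeta_1,\zeta_2,\dots$ of $\Hom(\wedge^c\sO^t,\sO)$ such that the $z_w(\gamma)$ and the $\tau^{\sigma_i}\zeta_i$ span the same module modulo $\tau^m$. So $\kappa_m(\gamma)$ is the codimension of
$$\{u\in M_\infty\mid\ord\zeta_i(u)\geq m_i\text{ for all }i\}.$$
This set contains $0$ and is given by $\sum m_i$ equations, which proves the upper bound. The reductions of $\zeta_1,\zeta_2$ modulo $\tau$ are linearly independent. So the lower bound follows from Proposition \ref{prop:pencil} and Lemma \ref{lem:reg}(1).

If $\omega$ has two generators, then $m_i=0$ for $i\geq3$ and the bounds coincide. Suppose instead that $t=c+1$. Since $\Hom(\wedge^c\sO^{c+1},\sO)\cong\sO^{c+1}$, a change of basis of $\sO^{c+1}$ makes each $\zeta_i$ a unit multiple of the minor omitting column $i$. Consider the open set where columns $3,\dots,c+1$ are independent modulo $\tau$. The quotient of $\sO^c$ by these columns is free of rank one. Up to units, $\zeta_1(u)$ and $\zeta_2(u)$ are the classes of the second and first columns in it, and the other minors lie in the ideal generated by these two. As $m_1\geq m_2\geq m_3\geq\cdots$, only the first two conditions remain on this open set. They have codimension $m_1+m_2$.
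\end{proof}

\begin{proposition}\label{prop:main}
For every nonempty closed $W\subseteq X$ and every integer $r\geq2$,
$$\mld(W;A,I^{r-2}\fd_2)\leq\mld(W\times M;B,I_Z^r)\leq\mld(W;A,\fd_r).$$
Under $(*)$, the first inequality is an equality.
\end{proposition}

\begin{proof}
By \eqref{eq:mld} and \eqref{eq:Z}, the middle term is
$$\mu=\inf_{m,j}\{\codim\Gamma_{m,j}-(rm-j)\}.$$
For $\gamma\in\Gamma_{m,j}$, Lemma \ref{lem:kappa} and \eqref{eq:d} give
$$rm-j\leq(r-2)m+d_1+d_2\leq\ord_\gamma(I^{r-2}\fd_2).$$
By \eqref{eq:mld}, each term of the infimum is therefore at least $\mld(W;A,I^{r-2}\fd_2)$.

Next take $l\geq0$ such that $\Cont_W^{\geq l}(\fd_r)$ is nonempty. Choose a subcylinder $\Gamma$ of the same codimension on which $p,d_1,\dots,d_r$ are finite and constant, and put $m=d_r$. On $\Gamma$, Lemma \ref{lem:kappa} gives
$$\kappa_m\leq\sum_{i=1}^r(m-d_i)\leq rm-l.$$
Hence $\mu\leq\codim\Gamma-l$. Taking the infimum over $l$ proves the second inequality.

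Under $(*)$, repeat this argument with $\Cont_W^{\geq l}(I^{r-2}\fd_2)$ and $m=p$. Now $\kappa_p=2p-d_1-d_2\leq rp-l$ on $\Gamma$. It follows that $\mu\leq\mld(W;A,I^{r-2}\fd_2)$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:D} and \ref{thm:B}]
Theorem \ref{thm:D} follows from Propositions \ref{prop:YZ} and \ref{prop:main} with $r=c$; for $c=2$ the two bounds are the same. The ideals $I^{c-2}\fd_2$ and $\fd_c$ contain $I^c$, so they are trivial off $X$. Hence the case $W=X$ and Corollary \ref{cor:test} give Theorem \ref{thm:B}.
\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:C}]
If $X$ is Gorenstein, then $(*)$ holds and $\Phi$ locally has one column. So $\fd_2=I\fd_1$, which gives (2). For a local complete intersection we may locally take $\Phi=(1)$, so $\fd_1=R$. This gives (1). In this case $\kappa_m=m$, so \eqref{eq:Z} and \eqref{eq:lct} give $\lct(I_Z)=\lct(I)+1$. The formula for $\lct(B,Y)$ now follows from Proposition \ref{prop:YZ}.

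For (3), choose locally a Hilbert-Burch matrix $H$ of size $(q+1)\times q$ with $q\geq2$. The cocycles $z_w(u)$ are, up to sign, the determinants obtained by deleting one column of $H$ and adjoining the two rows of $u$ as columns. Thus $\Phi=\wedge^{q-1}H$ up to signs. Over the valuation ring of a divisor $E$, let $H$ have Smith exponents $h_1\leq\dots\leq h_q$. Then $p=\sum h_i$, $d_1=p-h_q$ and $d_2=p-h_{q-1}$. Hence
$$\ord_E\fd_2=p+\ord_EI_{q-2}(H)=\ord_E(I\cdot\Fitt_3I),$$
and Theorem \ref{thm:B} applies.

In (4), the pair $(A,I^c)$ is log canonical by Inversion of Adjunction. The log discrepancies of $I^{c-1}\fd_1$ are the averages, with weights $(c-1)/c$ and $1/c$, of those of $I^c$ and $\fd_1^c$. So if $(A,\fd_1^c)$ is klt (resp. log canonical), then so is $(A,I^{c-1}\fd_1)$. This implies (a), because $I\fd_1\subseteq\fd_2$. The converse follows from (c), because $\fd_c\subseteq\fd_1^c$.
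\end{proof}

\begin{remark}\label{rmk:niu}
Let $X$ be an MJ-canonical (resp. MJ-log canonical) variety. By Theorem \ref{thm:ioa}, divisors centered in its singular locus have positive (resp. nonnegative) log discrepancy for $I^c$, and hence for the larger ideal $I^{c-2}\fd_2$. Away from the singular locus this ideal is $I^{c-1}$, which gives a klt pair there. So (a) holds. We recover \cite[Theorem 1.1]{Niu18}, now in every characteristic.
\end{remark}

\section{Variants and counterexamples}

\noindent We first show that neither implication in Theorem \ref{thm:B} is an equivalence in general. In all examples $k$ has characteristic zero, $\fm$ is the ideal of the origin, and $U_i$ is the $i$-th column of $U$. Brackets denote determinants.

Suppose that $J$ is generated by forms of degree $\delta$ and defines the cone over a nonsingular variety of codimension $c$ in $\nP^{N-1}$. Blowing up the vertex and then the strict transform gives a log resolution. It shows that for $N\geq c\delta$ the pair $(\nA^N,J^c)$ is log canonical, with minimal log discrepancy $N-c\delta$ at the vertex.

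\begin{example}[(c) does not imply (b)]
Let $H$ be a general $4\times3$ matrix of linear forms on $A=\nA^6$. Put $J=I_3(H)=(f_1,\dots,f_4)$ and $I=(f_0)+J$, where $f_0$ is a general cubic. Then $X$ is the cone over a nonsingular surface and $c=3$.

A resolution of $R/I$ is the tensor product of the Hilbert-Burch complex with $K(f_0)$. So the cocycles of $I$ are the exterior products of those of $J$ with the coordinate belonging to $f_0$. In particular $\Phi=\wedge^2H$, up to signs and zero rows. By the Smith normal form, $I_3(\Phi)$ and $J^2$ have the same order along every divisor. Since $(A,J^2)$ is log canonical, so is $(A,\fd_3)$.

All $2$-jets of $A$ at the origin lie in $X_2$, and they form a family of dimension $12$. Let $\gamma$ be such a jet whose tangent vector $x$ is not in $V(J)$. The entries of $\Phi$ are quadrics, so the equations defining $\kappa(\gamma)$ are $z_w(x)(u(0))=0$. At $x$, every Koszul cocycle of $J$ is divisible by the nonzero linear form $(f_1(x),\dots,f_4(x))$. Hence each equation has the form
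$$\Bigl[U_0,\ \sum_{i=1}^4f_i(x)U_i,\ *\Bigr]=0.$$
These equations hold whenever the first two columns are dependent, which is a condition of codimension two. Thus $\kappa(\gamma)\leq2$. Since $12>3\cdot3+2$, Theorem \ref{thm:A} shows that $Y$ is not MJ-log canonical.
\end{example}

\begin{example}[(b) does not imply (a)]
Let $A=\nA^9$ have coordinates $a,b,e,x_1,\dots,x_6$. Put $P=x_1x_2$, $Q=x_3x_4$, $T=x_5x_6$, and let $C$ be a general cubic. Consider the ideal generated by five quartics
$$I=(abP,\ QT,\ Ce,\ aC,\ abQ).$$
The forms $a,b,e,P,Q,T,C$ are a regular sequence, so by flatness we may compute intersections and colons as if they were variables. The ideal $I$ is the intersection of
$$(a,Q,C),\ (a,Q,e),\ (a,T,C),\ (a,T,e),\ (b,Q,C),\ (b,T,C),\ (P,Q,C).$$
So $X$ is as in Section 3, with $c=3$. Moreover,
$$(abP,QT,Ce):I=(bP,\ eP,\ eT,\ QT,\ Ce).$$
Modulo $(abP,QT,Ce)$ this ideal is $\omega$, and it is generated by cubics. So the entries of $\Phi$ may be taken to be cubics. Then $I\fd_2\subseteq\fm^{10}$, and $(A,I\fd_2)$ is not log canonical.

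Put $G=PU_1+QU_5$ and $L=eU_3+aU_4$. We can write $\alpha$ in three ways:
\begin{align*}
\alpha&=a\,(bG+CU_4)+QT\,U_2+Ce\,U_3\\
&=ab\,G+QT\,U_2+C\,L\\
&=abP\,U_1+Q\,(TU_2+abU_5)+C\,L.
\end{align*}
Each of $(a,QT,Ce)$, $(ab,QT,C)$ and $(abP,Q,C)$ contains $I$. By Cramer's rule, $I_Y$ contains
$$\beta_1=[bG+CU_4,U_2,U_3],\quad\beta_2=[G,U_2,L],\quad\beta_3=[U_1,TU_2+abU_5,L].$$
We claim that these forms are jet-regular. Give the entries of $U_3,U_4$ weight $-1$ and all other variables weight $0$. The initial forms are $b[G,U_2,U_3]$, $\beta_2$, $\beta_3$. Now split products by Lemma \ref{lem:reg}(2), and reduce members modulo the others. Writing $i$ for $U_i$, we reduce the claim successively to the sequences
\begin{align*}
&b,\ [G23],\ a[G24],\ T[12L];\\
&a,\ b,\ T,\ [G23],\ [G24],\ e[123];\\
&a,\ b,\ e,\ T,\ [123],\ Q[523],\ [G24];\\
&a,\ b,\ e,\ Q,\ T,\ [123],\ [523],\ P[124];\\
&a,\ b,\ e,\ P,\ Q,\ T,\ [523],\ [123],\ [124].
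\end{align*}
The last one is jet-regular by Lemma \ref{lem:reg}(4), with the column order $5,3,2,1,4$. Therefore $\codim\Cont^{\geq m}(I_Y)\geq3m$ for all $m$, and $Y$ is MJ-log canonical.
\end{example}

We turn to residual intersections, with $X$ as in Section 3 and $k$ of any characteristic.

\begin{definition}
Let $s\geq c$, let $U$ be an $s\times t$ matrix of variables, and put $M_s=\Spec k[U]$ and $B_s=A\times M_s$. The {\em generic $s$-residual intersection} $Y_s$ is the closure in $B_s$ of $V(Uf)\setminus(X\times M_s)$. It is a variety of codimension $s$ with ideal $(Uf):I^\infty$. As in \cite{IN}, a {\em general $s$-residual intersection} is the closure in $A$ of $V(uf)\setminus X$ for a general $u\in M_s$. For $s=c$ this is a general link.
\end{definition}

\begin{theorem}\label{thm:res}
If $(A,I^{c-1}\fd_1^{\,s-c+1})$ is klt (resp. log canonical), then $Y_s$ is MJ-canonical (resp. MJ-log canonical). If $X$ is a local complete intersection, this pair is $(A,I^{c-1})$ for every $s$, and the converse also holds.
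\end{theorem}

\begin{proof}
Let $\fb$ be generated by $Uf$ and the $z_w(U')$, where $U'$ runs through the $c\times t$ submatrices of $U$. By Lemma \ref{lem:gens}, $\fb\subseteq I_{Y_s}$. The proof of Proposition \ref{prop:YZ}, with columns of length $s$, gives
$$\mld(X\times M_s;B_s,\fb^s)=\mld(X\times M_s;B_s,(\fb+I)^s).$$
Let $\gamma$ be an arc with $p\geq m$, and let $j$ be the codimension of the fiber of $\Cont^{\geq m}(\fb+I)$ over it. In the notation of Lemma \ref{lem:kappa}, the conditions defining this fiber include $\ord\zeta_1(U')\geq m_1$ for the $s-c+1$ blocks $U'$ of consecutive rows. Give column $i$ the weight $2^i$. Modulo $\tau$, the initial forms of these polynomials are nonzero multiples of the consecutive maximal minors of one $s\times c$ submatrix. So $j\geq(s-c+1)m_1$ by Lemma \ref{lem:reg}, and
$$sm-j\leq(c-1)m+(s-c+1)d_1\leq\ord_\gamma(I^{c-1}\fd_1^{\,s-c+1}).$$
As in Proposition \ref{prop:main}, it follows that
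\begin{equation}\label{eq:res}
\mld(X\times M_s;B_s,I_{Y_s}^s)\geq\mld(X;A,I^{c-1}\fd_1^{\,s-c+1}).
\end{equation}
Corollary \ref{cor:test} gives the first assertion.

Now let $X$ be a local complete intersection. At a point of $X$, an $R$-linear change of the columns makes $f=(g,0)$, with $g$ a regular sequence of length $c$. Then $\fb=(U''g)+I_c(U'')$, where $U''$ consists of the first $c$ columns. When the $g_i$ are variables, this is the prime ideal of a variety of complexes \cite{DS}. By flat base change $\fb$ is saturated with respect to $I$, so $\fb=I_{Y_s}$. The variety $V(I_c(U''))$ has codimension $s-c+1$, and the jets of its nonsingular locus show that $j\leq(s-c+1)m$. Hence $sm-j=(c-1)m$ for every arc with $p\geq m$. By \eqref{eq:mld}, equality holds in \eqref{eq:res}.
\end{proof}

\begin{corollary}
Let $k$ have characteristic zero. If $Y_s$ is MJ-canonical (resp. MJ-log canonical), then so is a general $s$-residual intersection, when it is nonempty. This applies for every $s\geq c$ if $X$ is a local complete intersection with $\lct(A,X)>c-1$ (resp. $\geq c-1$).
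\end{corollary}

\begin{proof}
Take a log resolution of $I\cdot I_{Y_s}$. By generic smoothness, its fiber over a general $u$ is a log resolution of $I\cdot\fa$, where $\fa$ is the restriction of $I_{Y_s}$ to $A\times\{u\}$. The divisors on this fiber have the same multiplicities and discrepancies as the divisors they come from. Thus $\mld(X;A,\fa^s)>0$ (resp. $\geq0$). The ideal of the general residual intersection contains $\fa$, and this scheme is nonsingular of codimension $s$ off $X$ by Bertini's theorem. Apply Corollary \ref{cor:test}.
\end{proof}

Ishii and Niu \cite{IN} suggested that MJ-singularities persist under general residual intersection. The corollary proves this for local complete intersections. Niu \cite[Conjecture 4.4 and Remark 4.5]{Niu18} conjectured that $Z$ is MJ-canonical whenever $X$ is, and proposed the log canonicity of $(B,I_Z^{c+1})$ as a first step. By Proposition \ref{prop:main}, for Gorenstein $X$ this pair is log canonical if and only if $(A,I^c\fd_1)$ is. The extra factor $\fd_1$ leads to a counterexample, which also shows that residual intersections need a further hypothesis.

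\begin{example}
Let $X\subset\nA^9$ be the variety of $3\times3$ matrices of rank at most one. It is the cone over $\nP^2\times\nP^2$, is cut out by quadrics, and has $c=4$. Its minimal MJ-log discrepancy at the vertex is $9-8=1$, so $X$ is MJ-canonical.

The graded canonical module of $R/I$ is $(R/I)(-3)$, so $\omega$ is generated in degree $3-9=-6$. Hence the entries of $\Phi$ have degree $4\cdot2-6=2$, as also computed in \cite{KMN}. Thus $I_Z\subseteq\fm^2S$. The exceptional divisor of the blowup of $\{0\}\times M$ has log discrepancy $9-10<0$ for $(B,I_Z^5)$. So $Z$, which is a variety of codimension five by \cite[Corollary 3.7]{Niu18}, is not MJ-log canonical.

Next take $s=5$, with the nine minors as generators. A general residual intersection $Y_u$ is the closure of $\{x\notin X\mid\adj(x)\in L\}$, where $L$ is a general four-dimensional space of matrices. It is a cone. It contains $\adj(y)$ for every invertible $y\in L$, since $\adj(\adj y)=\det(y)\,y$. The five linear forms defining $L$ are a regular sequence on the five-dimensional Cohen-Macaulay ring $R/I$. So the nine minors remain linearly independent on $L$, and $Y_u$ lies in no hyperplane. Its ideal is therefore contained in $\fm^2$. The same count $9-10<0$ shows that $Y_u$ is not MJ-log canonical.
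\end{example}

\end{document}
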